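\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpm}{\mathbb{F}_{2^m}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Exponentially many APN functions without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a new family of APN functions on the finite field with $2^{2m}$ elements, and for $m\ge5$ we decide which of its members are equivalent. The family contains at least $(2^m+1)/(3m)$ CCZ-inequivalent functions, and none of them is equivalent to a Taniguchi function. For odd $m$, almost all of them have no automorphisms apart from the translations that every quadratic function admits. We deduce that there are at least $2^{3m}/(3m)$ EA-inequivalent APN functions on this field. Moreover, we determine all APN functions $(L_1(x^3)+L_2(x^2y)+L_3(xy^2)+L_4(y^3),\,xy)$ with linearized polynomials $L_i$ of degree at most $2^{m/2-2}$. They form five families, two of which are new.
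\end{abstract}

\section{Introduction}
\label{sec:intro}

A function $f$ from $\F_2^n$ to itself is \emph{almost perfect nonlinear}, or \emph{APN}, if each of its derivatives in a nonzero direction is two-to-one. Such functions are optimal against differential cryptanalysis, and they correspond to binary codes with the parameters of the double-error-correcting BCH codes. One of the basic questions about them is how many there are up to equivalence.

Kaspers and Zhou~\cite{KZ20} gave a first lower bound in dimension $n=2m$, for even $m$, by solving the equivalence problem for the Pott-Zhou functions~\cite{ZP13}. Their bound is at most quadratic in $m$. In~\cite{KZ21}, they went on to show that the functions of Taniguchi~\cite{Tan19} fall into at least
\begin{equation}
\label{eq:KZ}
\frac{\varphi(m)}{2}\left\lceil\frac{2^m+1}{3m}\right\rceil
\end{equation}
classes under CCZ-equivalence, where $\varphi$ is Euler's function. This is the best general bound we know of, and we know of no second family of comparable size.

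The functions counted in~\eqref{eq:KZ} are highly symmetric: each has a linear automorphism of order $2^m-1$. In fact, all infinite families known to us have nontrivial linear automorphisms. Computer searches, on the other hand, have produced millions of inequivalent APN functions already in dimension eight~\cite{BLLPR}, far more than these families explain. It is therefore natural to ask whether APN functions in large dimension need any symmetry at all.

In this paper, we show that they do not. Our functions come from the same source as those of Pott-Zhou and Taniguchi, namely from a construction of Carlet~\cite{Car11}, which we recall in Section~\ref{sec:known}. We write them in bivariate form, that is, as maps on $\Fpm^2$.

\begin{theorem}
\label{th:APN}
Let $m\ge3$, and let $a,b\in\Fpm$ be such that $X^3+aX+b$ is irreducible over $\Fpm$. Then
\[
f_{a,b}(x,y)=\Big((x^3+axy^2+by^3)^4+(ax^2y+bxy^2+a^2y^3)^2+b^2y^3,\ xy\Big)
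\]
is an APN function on $\Fpm^2$.
\end{theorem}

Every quadratic function on $\Fpm^2$ has $2^{2m}$ automorphisms that come from translating the argument. The next theorem shows that $f_{a,b}$ has hardly any others.

\begin{theorem}
\label{th:equiv}
Let $m\ge5$. Two functions $f_{a,b}$ and $f_{a',b'}$ from Theorem~\ref{th:APN} are CCZ-equivalent if and only if
\begin{equation}
\label{eq:action}
a'=\lambda^6a^{2^i}\qquad\text{and}\qquad b'=\lambda^9b^{2^i}
\end{equation}
for some $\lambda\in\Fpm^*$ and $0\le i<m$. The automorphism group of $f_{a,b}$ has order $2^{2m}s$, where $s$ is the number of pairs $(\lambda,i)$ that satisfy~\eqref{eq:action} with $(a',b')=(a,b)$. In particular, if $m$ is odd and $b^2/a^3$ lies in no proper subfield of $\Fpm$, then the translations are the only automorphisms of $f_{a,b}$.
\end{theorem}

\begin{corollary}
\label{cor:count}
Let $m\ge5$, and put $d=1$ if $m$ is odd and $d=3$ if $m$ is even.
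\begin{enumerate}[label=(\alph*)]
\item The functions $f_{a,b}$ fall into at least $\lceil d(2^m+1)/(3m)\rceil$ CCZ-classes, none of which contains a Taniguchi function. Hence, the number of CCZ-inequivalent APN functions on $\F_{2^{2m}}$ is at least
\[
\frac{\varphi(m)}{2}\left\lceil\frac{2^m+1}{3m}\right\rceil+\left\lceil\frac{d(2^m+1)}{3m}\right\rceil.
\]
\item For all but $O(2^{m/2})$ of these new classes, the automorphism group has order $d\,2^{2m}$.
\item There are at least $2^{3m}/(3m)$ EA-inequivalent APN functions on $\F_{2^{2m}}$.
\end{enumerate}
\end{corollary}

Our third theorem determines everything that Carlet's construction yields for the exponent~$3$, as long as the degrees stay slightly below the square root of the field size. It reveals a second new family.

\begin{theorem}
\label{th:class}
Let $m\ge4$, let $L_1,\dots,L_4$ be linearized polynomials over $\Fpm$ of degree at most $2^{m/2-2}$, and put $G=L_1(x^3)+L_2(x^2y)+L_3(xy^2)+L_4(y^3)$. The function $(G,xy)$ is APN on $\Fpm^2$ if and only if it is EA-equivalent to $(G',xy)$, where $G'$ is one of the following:
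\begin{enumerate}[label=(\roman*)]
\item an irreducible binary cubic form;
\item $x^{3\cdot2^s}+\beta y^3$, where $m$ and $s$ are even and $\beta$ is a non-cube;
\item $x^{12}+\alpha x^4y^2+\beta y^3$, where $X^3+\alpha X+\beta$ is irreducible;
\item the first coordinate of a function $f_{a,b}$ from Theorem~\ref{th:APN};
\item $x^{48}+(x^2y+\beta^{-1}y^3)^4+\beta y^3$, where $m$ is even and $\beta$ is a non-cube.
\end{enumerate}
\end{theorem}

The first three cases are the functions of Carlet, Pott-Zhou and Taniguchi. We point out what is not achieved here. Corollary~\ref{cor:count}(a) improves~\eqref{eq:KZ} for every $m\ge5$, but only by a factor of about $1+2d/\varphi(m)$, so the number of known CCZ-classes is still $2^{m+o(m)}$. The larger exponent in part~(c) refers to EA-equivalence, which is finer. Theorems~\ref{th:APN} and~\ref{th:equiv} and Corollary~\ref{cor:count} are proved in Section~\ref{sec:new}, and Theorem~\ref{th:class} in Section~\ref{sec:class}.

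\section{Preliminaries}
\label{sec:prelim}

In this section, we fix our notation and collect the results we take from the literature. Throughout, $m\ge3$, $q=2^m$, $K=\F_q$ and $K'=\F_{q^3}$. We regard $V=K^2$ as a vector space of dimension $n=2m$ over $\F_2$, and \emph{linear} means $\F_2$-linear. The absolute trace of $K$ is denoted by $\Tr$. Recall that the maps $\mu\mapsto\mu^{2^i}$, $0\le i<m$, form a $K$-basis of the space of linear maps $K\to K$.

\begin{definition}
A function $f\colon V\to V$ is \emph{APN} if, for all $u\ne0$ and $w$, at most two vectors $v$ satisfy $f(v+u)+f(v)=w$. The \emph{polar form} of a function $f$ on $V$ is
\[
B_f(u,v)=f(u+v)+f(u)+f(v)+f(0).
\]
We call $f$ \emph{quadratic} if $B_f$ is bilinear and nonzero.
\end{definition}

A quadratic function $f\colon V\to V$ is APN if and only if $B_f(u,v)\neq0$ whenever $u$ and $v$ are distinct and nonzero.

\begin{definition}
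Two functions $f,g\colon V\to V$ are \emph{CCZ-equivalent} if an affine permutation of $V\times V$ maps the graph of $f$ onto the graph of $g$. They are \emph{EA-equivalent} if this permutation can be chosen such that its linear part preserves $\{0\}\times V$. For $f=g$, the permutations in question form the groups $\Aut(f)$ and $\Aut_{EA}(f)$, respectively.
\end{definition}

Thus, $f$ and $g$ are EA-equivalent if and only if
\begin{equation}
\label{eq:EA}
f(Lv+t)=N(g(v))+M(v)\qquad\text{for all }v\in V,
\end{equation}
where $t\in V$, the maps $L,N$ are linear permutations and $M$ is affine. For quadratic APN functions, the two notions agree. Part~(a) below is due to Yoshiara~\cite[Theorem~1]{Yos12}. For part~(b), see~\cite[Lemma~2.2]{KZ20} and the work of Dempwolff and Edel~\cite{DE14}.

\begin{proposition}
\label{prop:yoshiara}
Let $f$ and $g$ be quadratic APN functions on $\F_2^n$, where $n\ge4$.
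\begin{enumerate}[label=(\alph*)]
\item The functions $f$ and $g$ are CCZ-equivalent if and only if they are EA-equivalent.
\item We have $\Aut(f)=\Aut_{EA}(f)$.
\end{enumerate}
\end{proposition}

For a quadratic function $f\colon V\to V$, let $\cB(f)$ be the $\F_2$-space of all forms $\psi\circ B_f$, where $\psi\colon V\to\F_2$ is linear. For a form $\beta$ and a linear map $L$, write $\beta^L(u,v)=\beta(Lu,Lv)$.

\begin{lemma}
\label{lem:polar}
Let $f,g\colon V\to V$ be quadratic, let $L$ be a linear permutation of $V$, and let $t\in V$. There are $N$ and $M$ satisfying~\eqref{eq:EA} if and only if $\cB(f)^L=\cB(g)$. They are unique if $\dim\cB(g)=n$.
\end{lemma}
\begin{proof}
A function is affine if and only if its polar form vanishes. Hence, $N$ and $M$ exist if and only if $B_f^L=N\circ B_g$ for an invertible $N$, which means that the coordinates of $B_f^L$ and of $B_g$ span the same space. If the coordinates of $B_g$ are independent, then $N$, and with it $M$, is determined.
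\end{proof}

We denote by $\Aut_{EL}(f)$ the group of linear permutations $L$ with $\cB(f)^L=\cB(f)$. EA-equivalent quadratic functions have conjugate groups $\Aut_{EL}$. If $f$ is a quadratic APN function with $\dim\cB(f)=n$, then
\begin{equation}
\label{eq:autorder}
|\Aut(f)|=2^n\,|\Aut_{EL}(f)|,
\end{equation}
and we call the $2^n$ automorphisms with $L=\mathrm{id}$ the \emph{translations}.

Finally, we need the Weil bound for curves that may be singular.

\begin{proposition}[Aubry and Perret~\cite{AP96}]
\label{prop:weil}
An absolutely irreducible projective curve over $\F_q$ of arithmetic genus $\pi$ has at least $q+1-2\pi\sqrt q$ rational points.
\end{proposition}

For a curve of bidegree $(d_1,d_2)$ on $\mathbb P^1\times\mathbb P^1$, we have $\pi=(d_1-1)(d_2-1)$.

\section{Known classes of APN functions}
\label{sec:known}

In this section, we review the families with which ours has to be compared, and we describe Carlet's construction.

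The Pott-Zhou functions~\cite{ZP13} and the Taniguchi functions~\cite{Tan19} are
\[
\big(x^{2^k+1}+\alpha y^{(2^k+1)2^s},\ xy\big)\qquad\text{and}\qquad\big(x^{2^{2k}(2^k+1)}+\alpha x^{2^{2k}}y^{2^k}+\beta y^{2^k+1},\ xy\big),
\]
with suitable conditions on the parameters. For every $\lambda\in K^*$, the maps
\begin{equation}
\label{eq:tori}
(x,y)\mapsto(\lambda^{2^s}x,\lambda y)\qquad\text{and}\qquad(x,y)\mapsto(\lambda x,\lambda^{2^{2k}}y),
\end{equation}
respectively, lie in their groups $\Aut_{EL}$. Likewise, the biprojective functions of G\"olo\u{g}lu~\cite{Gol22} admit all maps $(x,y)\mapsto(\lambda x,\lambda y)$. So in all three cases, $|\Aut_{EL}|\ge q-1$. G\"olo\u{g}lu and K\"olsch~\cite{GK21} use a cyclic group of this kind to solve equivalence problems, a method that is not available for our functions. Families with fewer symmetries have been obtained by adding terms in $xy$ to biprojective functions and by switching, see~\cite{LZLQ22,SQL26,Cal26}. To our knowledge, none of them has been shown to contain more than polynomially many classes.

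Carlet~\cite{Car11} observed that $(G(x,y),xy)$ is APN if and only if $G$ is APN on every line of the affine plane $K^2$. We need the case in which $G$ is built from cubic forms. By a \emph{cubic form} we mean a homogeneous polynomial of degree $3$ in $K[x,y]$, or zero. It is irreducible if and only if it has no zero in $V\setminus\{0\}$. Given cubic forms $C_0,\dots,C_k$, where $k<m$, we put
\begin{equation}
\label{eq:G}
G=\sum_{j=0}^kC_j^{2^{k-j}},\qquad\Phi_\mu=\sum_{j=0}^k\mu^{2^j}C_j,\qquad\Lambda=\{\Phi_\mu:\mu\in K\}.
\end{equation}
The polynomials $G$ obtained in this way are exactly the sums $L_1(x^3)+L_2(x^2y)+L_3(xy^2)+L_4(y^3)$ with linearized polynomials $L_i$ of degree at most $2^k$. The following lemma is Carlet's criterion in dual form.

\begin{lemma}
\label{lem:carlet}
The function $f=(G,xy)$ is APN if and only if $\Phi_\mu$ is irreducible for every $\mu\in K^*$.
\end{lemma}
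\begin{proof}
The polar form of $xy$ is the determinant $\omega(u,v)=\det(u,v)$. For $u\neq0$, it vanishes if and only if $v=\lambda u$ with $\lambda\in K$. Every cubic form $C$ satisfies $B_C(u,\lambda u)=(\lambda^2+\lambda)C(u)$. Hence,
\[
B_G(u,\lambda u)=A_u(\lambda^2+\lambda),\qquad\text{where}\quad A_u(s)=\sum_{j=0}^k\big(sC_j(u)\big)^{2^{k-j}}.
\]
So $f$ is APN if all linear maps $A_u$, $u\ne0$, are injective. Conversely, suppose that $A_u(s)=0$ with $s\neq0$. As $m\ge3$, the quadratic form $\rho\mapsto\Tr(s\rho^3)$ on $\F_2^m$ has a zero $\rho\ne0$. Then $s\rho^3=\lambda^2+\lambda$ for some $\lambda\notin\F_2$, and $A_{u/\rho}(\lambda^2+\lambda)=A_u(s)=0$. Thus, $f$ is not APN.

Finally, $\Tr(\mu^{2^k}A_u(s))=\Tr(s\,\Phi_\mu(u))$ for all $\mu,s\in K$. So $A_u$ is bijective if and only if $\Phi_\mu(u)\neq0$ for all $\mu\ne0$.
\end{proof}

We call the APN functions of Lemma~\ref{lem:carlet} \emph{Carlet APN functions}, and we write $\Lambda_f$ for the associated $m$-dimensional $\F_2$-space $\Lambda$. Since $\Tr(\mu^{2^k}G)=\Tr(\Phi_\mu)$ on $V$, we have
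\begin{equation}
\label{eq:Bf}
\cB(f)=\{\Tr(B_C+\nu\omega):C\in\Lambda_f,\ \nu\in K\}.
\end{equation}

\section{On the equivalence of Carlet APN functions}
\label{sec:carlet}

In this section, we reduce the equivalence problem to a question about the spaces $\Lambda_f$. As in~\cite{KZ20,KZ21}, we show that every equivalence mapping is semilinear. Instead of comparing coefficients case by case, we locate the forms of rank two in the $K$-span of $\cB(f)$.

The linear maps $V\to K$ form a $K$-vector space $U_0\oplus\dots\oplus U_{m-1}$, where $U_i$ has the basis $x_i=x^{2^i}$, $y_i=y^{2^i}$. Subscripts are read modulo $m$. For two linear maps $p,p'\colon V\to K$, let $p\wedge p'$ be the form $(u,v)\mapsto p(u)p'(v)+p(v)p'(u)$. The space of alternating bilinear forms $V\times V\to K$ is the direct sum of the spaces $U_h\wedge U_{h'}$, taken over all unordered pairs with $h=h'$ allowed. We refer to the components of a form as its \emph{blocks}. We have $\omega^{2^i}=x_i\wedge y_i$. For a cubic form $C=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$, we have
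\[
C^{[i]}:=B_C^{2^i}=c_0^{2^i}x_i\wedge x_{i+1}+c_1^{2^i}y_i\wedge x_{i+1}+c_2^{2^i}x_i\wedge y_{i+1}+c_3^{2^i}y_i\wedge y_{i+1}\in U_i\wedge U_{i+1}.
\]
It follows that the form $\Tr(B_C+\nu\omega)=\sum_i(C^{[i]}+\nu^{2^i}x_i\wedge y_i)$ determines $C$ and $\nu$. In particular, $\dim\cB(f)=2m$ for every Carlet APN function $f$.

A \emph{semilinear} map is a map $L(x,y)=A(x^{2^i},y^{2^i})$ with $A\in\GL(2,K)$. For a cubic form $C$, let $C^L$ be the cubic form obtained from $C\circ A$ by applying $c\mapsto c^{2^{-i}}$ to the coefficients.

\begin{lemma}
\label{lem:semilinear}
Let $f,g$ be Carlet APN functions, and let $L$ be semilinear. Then $\cB(f)^L=\cB(g)$ if and only if $\Lambda_f^L=\Lambda_g$.
\end{lemma}
\begin{proof}
We have $\omega^L=\det(A)\,\omega^{2^i}$ and $C(Lv)=C^L(v)^{2^i}$. By~\eqref{eq:Bf}, the space $\cB(f)^L$ therefore consists of the forms $\Tr(B_C+\nu\omega)$ with $C\in\Lambda_f^L$ and $\nu\in K$. Each of these forms determines $C$.
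\end{proof}

\begin{theorem}
\label{th:rigid}
Let $m\ge5$, and let $f,g$ be Carlet APN functions, where $g=(G,xy)$ with $G$ as in~\eqref{eq:G}. Assume that $C_0,C_2\ne0$ and that the nonzero forms among $C_0,\dots,C_k$ are linearly independent over $K$. Then every linear permutation $L$ with $\cB(f)^L=\cB(g)$ is semilinear.
\end{theorem}
\begin{proof}
Write $L=(p,p')$ with linear maps $p,p'\colon V\to K$. The form $\omega$ lies in the $K$-span of $\cB(f)$. Hence, the nonzero form $\omega^L=p\wedge p'$ lies in the $K$-span of $\cB(g)$, that is,
\begin{equation}
\label{eq:span}
p\wedge p'=\sum_i\alpha_i\,x_i\wedge y_i+\sum_i\gamma_iB_G^{2^i}
\end{equation}
with $\alpha_i,\gamma_i\in K$. The block of the right-hand side in $U_h\wedge U_{h+1}$ is $\sum_j\gamma_{h-k+j}C_j^{[h]}$. Its blocks in $U_h\wedge U_{h'}$ with $h'\neq h,h\pm1$ are zero.

Write $p=\sum_h(\xi_hx_h+\eta_hy_h)$ and $p'=\sum_h(\xi'_hx_h+\eta'_hy_h)$, and let $E_h$ be the $K$-subspace of $K^2$ spanned by $(\xi_h,\xi_h')$ and $(\eta_h,\eta'_h)$. The block of $p\wedge p'$ in $U_h\wedge U_{h'}$ is zero if and only if $\det(e,e')=0$ for all $e\in E_h$ and $e'\in E_{h'}$. If $E_h$ and $E_{h'}$ are both nonzero, this says that they are the same one-dimensional space.

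Suppose that $\gamma_i\neq0$ for some $i$, and put $h=i+k-2$. By our assumption on the $C_j$, the blocks in $U_h\wedge U_{h+1}$ and $U_{h+2}\wedge U_{h+3}$ are nonzero. So $E_h,\dots,E_{h+3}$ are nonzero. Since $m\ge5$, the blocks that belong to the pairs $(h,h+2)$, $(h,h+3)$ and $(h+1,h+3)$ vanish. Thus, $E_h,\dots,E_{h+3}$ are all the same one-dimensional space. But then the block in $U_h\wedge U_{h+1}$ is zero, a contradiction.

Consequently, all $\gamma_i$ vanish, and $\alpha_i\neq0$ for some $i$. Then $E_i=K^2$. All blocks with $h\neq h'$ are zero, so $E_h=0$ for $h\ne i$. This means that $p,p'\in U_i$, and $L$ is semilinear.
\end{proof}

\section{On the equivalence of the new APN functions}
\label{sec:new}

In this section, we study the functions $f_{a,b}$. They are of the form~\eqref{eq:G} with $k=2$ and
\[
C_0=x^3+axy^2+by^3,\qquad C_1=ax^2y+bxy^2+a^2y^3,\qquad C_2=b^2y^3.
\]
We write $\Phi^{a,b}_\mu=\mu C_0+\mu^2C_1+\mu^4C_2$ and denote the space of these forms by $\Lambda_{a,b}$. As $b\ne0$, the forms $C_0,C_1,C_2$ are linearly independent over $K$. We begin with the APN property.

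\begin{proof}[Proof of Theorem~\ref{th:APN}]
Let $r_1,r_2,r_3\in K'$ be the roots of $X^3+aX+b$. We claim that
\begin{equation}
\label{eq:factor}
\Phi_\mu^{a,b}=\mu\prod_{i=1}^3\Big(x+\big(r_i+\mu b/r_i\big)y\Big).
\end{equation}
Put $c_i=r_i+\mu b/r_i$. The elementary symmetric functions of the $r_i$ are $0,a,b$. Hence,
\begin{align*}
c_1+c_2+c_3&=\mu a,\\
c_1c_2+c_1c_3+c_2c_3&=a+\mu\sum_{i\ne j}r_i^2r_j+\mu^2b(r_1+r_2+r_3)=a+\mu b,\\
c_1c_2c_3&=b^{-1}\prod_i(r_i^2+\mu b)=b+\mu a^2+\mu^3b^2.
\end{align*}
This proves~\eqref{eq:factor}. No $c_i$ lies in $K$, for otherwise $r_i$ would satisfy a quadratic equation over $K$. So $\Phi^{a,b}_\mu$ is irreducible for $\mu\neq0$, and Lemma~\ref{lem:carlet} applies.
\end{proof}

\begin{remark}
The family is related to Knuth's binary semifields~\cite{Knu65}. Let $t_j$ be the trace from $K'$ to $K$ of $\xi r_1^j$, where $\xi\in K'$. Following Kantor's description~\cite{Kan03} of the symplectic version of these semifields, replace the Hankel matrix $T=(t_{i+j})_{0\le i,j\le2}$ by $T+ez^\top+ze^\top$, where $z$ is the square root of the diagonal of $T$. For $e=(0,1,0)^\top$, the result is again a Hankel matrix, with entries $(h_0,\dots,h_4)=(t_0,t_1+\sqrt{t_0},t_2,t_3+\sqrt{t_4},t_4)$. These entries satisfy
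\[
(h_3+ah_1+bh_0)^4+(ah_2+bh_1+a^2h_0)^2+b^2h_0=0,
\]
and the left-hand side becomes the first coordinate of $f_{a,b}$ when $h_j$ is replaced by $x^jy^{3-j}$. We will not use this connection.
\end{remark}

Next, we determine the matrices that map one space $\Lambda_{a,b}$ to another.

\begin{lemma}
\label{lem:matrices}
Let $m\ge5$ and $A\in\GL(2,K)$. Then $\Lambda_{a,b}\circ A=\Lambda_{a',b'}$ if and only if there is a $\lambda\in K^*$ such that $A=\operatorname{diag}(\lambda,\lambda^{-2})$, $a=\lambda^6a'$ and $b=\lambda^9b'$.
\end{lemma}
\begin{proof}
Let $C'_0,C'_1,C'_2$ be the forms belonging to $(a',b')$, and assume that $\Lambda_{a,b}\circ A=\Lambda_{a',b'}$. Then there is a linear permutation $\psi$ of $K$ with
\[
\mu\,(C_0\circ A)+\mu^2(C_1\circ A)+\mu^4(C_2\circ A)=\psi(\mu)C'_0+\psi(\mu)^2C'_1+\psi(\mu)^4C'_2
\]
for all $\mu\in K$. The forms $C'_j$ are independent, so both $\psi(\mu)$ and $\psi(\mu)^4$ are $K$-linear combinations of $\mu,\mu^2,\mu^4$. If $\psi(\mu)=\rho\mu+\rho_1\mu^2+\rho_2\mu^4$, then $\psi(\mu)^4=\rho^4\mu^4+\rho_1^4\mu^8+\rho_2^4\mu^{16}$. As $m\ge5$, this forces $\rho_1=\rho_2=0$. Therefore,
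\begin{equation}
\label{eq:three}
C_0\circ A=\rho\,C'_0,\qquad C_1\circ A=\rho^2C'_1,\qquad C_2\circ A=\rho^4C'_2.
\end{equation}
By the last equation, $A$ substitutes $\lambda x+\tau y$ for $x$ and $\lambda'y$ for $y$, where $\lambda\lambda'\ne0$. The coefficient of $x^2y$ in the first equation gives $\tau=0$. The other coefficients then give $\rho=\lambda^3$, $a'=a(\lambda'/\lambda)^2$ and $b'=b(\lambda'/\lambda)^3$. The coefficient of $xy^2$ in the second equation reads $b\lambda\lambda'^2=\lambda^6b'=b\lambda^3\lambda'^3$, so $\lambda'=\lambda^{-2}$. Hence, $A$, $a$ and $b$ are as stated. Conversely, these conditions imply~\eqref{eq:three} with $\rho=\lambda^3$.
\end{proof}

We can now prove our main result on equivalence.

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
By Proposition~\ref{prop:yoshiara} and Lemma~\ref{lem:polar}, the functions $f_{a',b'}$ and $f_{a,b}$ are CCZ-equivalent if and only if $\cB(f_{a',b'})^L=\cB(f_{a,b})$ for some linear permutation $L$. By Theorem~\ref{th:rigid} and Lemma~\ref{lem:semilinear}, the maps $L$ with this property are exactly the semilinear maps $L(x,y)=A(x^{2^i},y^{2^i})$ with $\Lambda_{a',b'}^L=\Lambda_{a,b}$. Squaring all coefficients maps $\Lambda_{a,b}$ onto $\Lambda_{a^2,b^2}$. So the condition on $L$ is
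\[
\Lambda_{a',b'}\circ A=\Lambda_{a^{2^i},b^{2^i}}.
\]
By Lemma~\ref{lem:matrices}, such maps $L$ correspond bijectively to the pairs $(\lambda,i)$ satisfying~\eqref{eq:action}. This proves the first statement. It also shows that $|\Aut_{EL}(f_{a,b})|=s$, so the second statement follows from~\eqref{eq:autorder}.

Now let $a\neq0$, which is automatic for odd $m$, and put $\iota=b^2/a^3$. If $(\lambda,i)$ fixes $(a,b)$, then $\iota^{2^i}=\iota$. If $\iota$ lies in no proper subfield, it follows that $i=0$ and $\lambda^6=\lambda^9=1$. Hence, $s=\gcd(3,q-1)$, which is $1$ for odd $m$.
\end{proof}

The small automorphism groups separate our functions from the earlier ones.

\begin{proposition}
\label{prop:new}
Let $m\ge5$. No function $f_{a,b}$ is CCZ-equivalent to a Pott-Zhou function, a Taniguchi function, a biprojective function or a power function.
\end{proposition}
\begin{proof}
For each $i$, the equation $b=\lambda^9b^{2^i}$ has at most $\gcd(9,q-1)$ solutions $\lambda$. Hence, $|\Aut_{EL}(f_{a,b})|\le m\gcd(9,q-1)<q-1$. In the first three families, we have $|\Aut_{EL}|\ge q-1$ by Section~\ref{sec:known}. A power function has an automorphism of odd order $q^2-1$, which is incompatible with~\eqref{eq:autorder}.
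\end{proof}

It remains to count. For part~(c), we use the idea of Budaghyan, Carlet and Pott~\cite{BCP06} to read one graph as the graph of several functions. See also Canteaut and Perrin~\cite{CP19}.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The elements of $K'$ with trace zero over $K$ form a two-dimensional $K$-space, which meets $K$ only in $0$. Hence, the set $I$ of pairs $(a,b)$ for which $X^3+aX+b$ is irreducible has $(q^2-1)/3$ elements. The pairs $(\lambda,i)$ form a group of order $m(q-1)$, which acts on $I$ by~\eqref{eq:action}. By Theorem~\ref{th:equiv}, the orbits correspond to the CCZ-classes, and the stabilizer of $(a,b)$ has order $|\Aut_{EL}(f_{a,b})|$. Summing over representatives $f$ of the classes, we obtain
\begin{equation}
\label{eq:mass}
\sum_f\frac1{|\Aut_{EL}(f)|}=\frac{|I|}{m(q-1)}=\frac{q+1}{3m}.
\end{equation}

(a) Every stabilizer contains the $d$ pairs $(\lambda,0)$ with $\lambda^3=1$. By~\eqref{eq:mass}, there are at least $d(q+1)/(3m)$ classes. By Proposition~\ref{prop:new}, they are distinct from the classes counted in~\eqref{eq:KZ}.

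(b) We saw above that the stabilizer has order $d$ unless $a=0$ or $b^2/a^3$ lies in a proper subfield. Each value of $b^2/a^3$ is taken at most $q-1$ times, so there are only $O(q^{3/2})$ such pairs. Every orbit has at least $(q-1)/9$ elements. Hence, these pairs form $O(q^{1/2})$ orbits.

(c) Let $f$ be one of the representatives, let $\Gamma$ be its graph, and let $u\in V$ be nonzero. The set $H_u=B_f(u,V)$ is a hyperplane of $V$, and the derivative $f(v+u)+f(v)$ takes its values in $f(u)+H_u$. Choose $w\notin f(u)+H_u$, and let $Y_u$ be the $n$-dimensional subspace of $V\times V$ spanned by $\{0\}\times H_u$ and $(u,w)$. No two distinct points of $\Gamma$ differ by an element of $Y_u$. So a linear permutation that maps $Y_u$ onto $\{0\}\times V$ maps $\Gamma$ onto the graph of a function $f^u$. This function is CCZ-equivalent to $f$, and hence APN.

Different representatives $f$ give CCZ-inequivalent functions $f^u$. Suppose that $f^u$ and $f^{u'}$ are EA-equivalent. Then some element of $\Aut(f)$ has a linear part that maps $Y_u$ onto $Y_{u'}$. By Proposition~\ref{prop:yoshiara}(b) and Lemma~\ref{lem:polar}, this linear part acts on the first factor as an element $L$ of $\Aut_{EL}(f)$. The projection of $Y_u$ to the first factor is $\{0,u\}$, so $Lu=u'$. Thus, $f$ gives rise to at least $(q^2-1)/|\Aut_{EL}(f)|$ EA-classes. By~\eqref{eq:mass}, the total is at least $(q^2-1)(q+1)/(3m)\ge q^3/(3m)$.
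\end{proof}

Part~(c) depends on the lack of symmetry. For a Taniguchi function, the maps in~\eqref{eq:tori} have only $q+1$ orbits on nonzero vectors, and the same argument gives no more than $2^{2m+o(m)}$ EA-classes for the whole family. Table~\ref{tab:small} compares the two terms in part~(a) for small $m$.

\begin{table}[h]
\centering
\caption{Lower bounds on the number of CCZ-classes on $\F_{2^{2m}}$.}
\label{tab:small}
\begin{tabular}{lrrrrrrrr}
\hline
$m$&5&6&7&8&9&10&11&12\\\hline
Taniguchi functions, by~\eqref{eq:KZ}&6&4&21&22&57&70&315&228\\
functions $f_{a,b}$&3&11&7&33&19&103&63&342\\\hline
\end{tabular}
\end{table}

\section{On the classification of Carlet APN functions}
\label{sec:class}

In this section, we prove Theorem~\ref{th:class}. As is common in work on exceptional APN functions, see for example~\cite{AMR10}, we first use the Weil bound to show that a certain curve is reducible. We then determine all possible factorizations.

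We begin with the family in case~(v). For even $m$ and a non-cube $\beta$, put
\[
h_\beta(x,y)=\big(x^{48}+(x^2y+\beta^{-1}y^3)^4+\beta y^3,\ xy\big).
\]

\begin{proposition}
\label{prop:second}
The function $h_\beta$ is APN. For $m\ge10$, it is not CCZ-equivalent to any function $f_{a,b}$ or to any of the functions listed in Proposition~\ref{prop:new}.
\end{proposition}
\begin{proof}
Here, $\Phi_\mu=\mu x^3+\mu^4(x^2y+\beta^{-1}y^3)+\beta\mu^{16}y^3$. Expanding shows that
\[
\Phi_\mu=\mu\prod_{\gamma^3=\beta}\Big(x+(\gamma\mu^5+\mu^3+\gamma^{-1}\mu)y\Big).
\]
As $1,\gamma,\gamma^{-1}$ are independent over $K$, this form is irreducible for $\mu\ne0$. So $h_\beta$ is APN by the proof of Lemma~\ref{lem:carlet}.

Let $m\ge10$. Theorem~\ref{th:rigid} applies to $h_\beta$, and we argue as in Lemma~\ref{lem:matrices}. An equivalence with some $f_{a,b}$ would give a linear permutation $\psi$ such that both $\psi(\mu)$ and $\psi(\mu)^2$ are combinations of $\mu,\mu^4,\mu^{16}$. This is impossible. If $A\in\GL(2,K)$ preserves $\Lambda_{h_\beta}$, then $\psi(\mu)$ and $\psi(\mu)^{16}$ are such combinations, so $\psi(\mu)=\rho\mu$. The outer terms of $\Phi_\mu$ show that $A=\operatorname{diag}(\lambda,\lambda')$ with $\lambda^3=\rho$. The middle term gives $\lambda^2\lambda'=\lambda'^3=\rho^4$. Hence, $\lambda'=\lambda^{10}$ and $\lambda^9=1$. Thus, $|\Aut_{EL}(h_\beta)|\le9m<q-1$, and we conclude as in Proposition~\ref{prop:new}.
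\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The functions in (i)--(iii) are APN by~\cite{Car11,ZP13,Tan19}, or directly by Lemma~\ref{lem:carlet}. Those in (iv) and (v) are APN by Theorem~\ref{th:APN} and Proposition~\ref{prop:second}.

Conversely, let $(G,xy)$ be APN. Write $G$ as in~\eqref{eq:G} with $2k+4\le m$, and regard
\[
\Phi=\Phi_\mu=A_3(\mu)x^3+A_2(\mu)x^2y+A_1(\mu)xy^2+A_0(\mu)y^3
\]
as a polynomial in $\mu,x,y$. The $A_l$ are linearized polynomials. By Lemma~\ref{lem:semilinear}, we may change the parametrization of $\Lambda$ and apply elements of $\GL(2,K)$ to $(x,y)$.

By the Euclidean algorithm for linearized polynomials, the greatest common divisor $\psi$ of the $A_l$ is linearized, and $A_l=\tilde A_l\circ\psi$ with linearized polynomials $\tilde A_l$ over $K$. By Lemma~\ref{lem:carlet}, $\psi$ has no nonzero root in $K$, so it permutes $K$. Replacing $A_l$ by $\tilde A_l$ and lowering $k$ if necessary, we may assume that $\psi=\mu$ and that $C_0,C_k\ne0$. If $k=0$, we are in case~(i). So let $k\ge1$.

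\paragraph{Step 1.} We show that $\Phi/\mu$ splits into three conjugate factors.

Every absolutely irreducible factor of $\Phi/\mu$ has positive degree in $(x,y)$, because $\psi=\mu$. Suppose that one of them is defined over $K$. It defines a curve on $\mathbb P^1\times\mathbb P^1$ of arithmetic genus at most $2(2^k-2)$. As $\sqrt q\ge2^{k+2}$, Proposition~\ref{prop:weil} gives at least
\[
q+1-4(2^k-2)\sqrt q\ge8\sqrt q+1>6
\]
rational points. At most six of them have $\mu\in\{0,\infty\}$. This contradicts Lemma~\ref{lem:carlet}.

So the Frobenius map of $K$ fixes no factor. As the degrees in $(x,y)$ add up to $3$, we obtain
\begin{equation}
\label{eq:split}
\Phi=\mu\prod_{i=1}^3\big(P_i(\mu)x+R_i(\mu)y\big),
\end{equation}
where the three factors are conjugate over $K$, and $P_i,R_i\in K'[\mu]$ are coprime and nonzero. Each factor has degree $D=(2^k-1)/3$ in $\mu$. In particular, $k$ is even.

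\paragraph{Step 2.} We study the leading terms in $\mu$.

Let $\ell_i$ be the coefficient of $\mu^D$ in the $i$-th factor, so that $C_k=\ell_1\ell_2\ell_3$. The linear forms $\ell_i$ are conjugate. So they are either pairwise non-proportional or all proportional to a form over $K$. In the first case, substitute a nontrivial zero $(\xi,\eta)$ of $\ell_1$ into~\eqref{eq:split}. Then $\Phi/\mu$ has degree at most $2^{k-1}-1<2D$, while the second and third factor still have degree $D$. Hence, $P_1\xi+R_1\eta=0$. As $P_1$ and $R_1$ are coprime, this gives $D=0$, a contradiction.

Thus, we may assume that all $\ell_i$ are multiples of $y$. Then $\deg R_i=D$ and $\deg P_i=D-e$ with $e\ge1$. The polynomial $A_3=\mu P_1P_2P_3$ is linearized, say of degree $2^j$. So
\[
3e=2^k-2^j,\qquad\text{where $j$ is even and }j\le k-2.
\]
Put $c_i=R_i/P_i$, and let $\gamma_i\mu^e$ be its leading term. The coefficient of $\mu^{2^j+2e}$ in $A_1$ is a nonzero multiple of $\gamma_1\gamma_2+\gamma_1\gamma_3+\gamma_2\gamma_3$. As $2^j+2e=2^j(2^{k-j+1}+1)/3$ is not a power of $2$, we obtain
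\begin{equation}
\label{eq:gamma}
\gamma_1\gamma_2+\gamma_1\gamma_3+\gamma_2\gamma_3=0.
\end{equation}
The $\gamma_i$ are nonzero, so~\eqref{eq:gamma} implies that they are distinct.

\paragraph{Step 3.} We show that the $P_i$ are constant.

Suppose that $D-e>0$. Let $c$ be transcendental over the algebraic closure $\overline K$, and let $\cV$ be the set of roots of $\Phi_\mu(c,1)$, viewed as a polynomial in $\mu$ over $\overline K(c)$. This polynomial is linearized and separable, so $\cV$ is an $\F_2$-space of dimension $k$. The polynomials $P_ic+R_i$ are irreducible over $\overline K(c)$. Their sets of roots $\cV_1,\cV_2,\cV_3$ have $D$ elements each, and they are the orbits of the Galois group on $\cV\setminus\{0\}$.

For $\nu\in\cV\setminus\{0\}$, let $t(\nu)$ be the number of $\mu$ for which $\mu$ and $\mu+\nu$ lie in the same orbit $\cV_i$. The function $t$ is constant on each orbit, and $\sum_\nu t(\nu)=3D(D-1)$. Hence, $t\le D-1$ on at least one orbit.

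Choose a non-archimedean absolute value on the splitting field that is trivial on $\overline K$ and satisfies $|c|>1$. Among the coefficients of $P_ic+R_i$, the last one of largest absolute value is that of $\mu^{D-e}$. By the Newton polygon, $\cV_i$ therefore contains $D-e$ \emph{small} roots, with $|\mu|\le1$, and $e$ \emph{large} roots, with $|\mu|>1$. A large root $\mu\in\cV_i$ satisfies $c=c_i(\mu)$, and so
\[
|c/\mu^e-\gamma_i|<1.
\]
As the $\gamma_i$ are distinct, this inequality determines $i$. It remains valid when a small root is added to $\mu$. Hence, $t(\nu)\ge3e$ for every small root $\nu\neq0$. Every orbit contains a small root, so $3e\le D-1$. But $3e=2^k-2^j\ge3\cdot2^{k-2}>D$, a contradiction.

\medskip
After rescaling $\mu$, we now have
\[
\Phi=\mu\prod_{i=1}^3\big(x+c_i(\mu)y\big)
\]
with conjugate polynomials $c_i\in K'[\mu]$ of degree $D$. Their leading coefficients, which we still call $\gamma_i$, are distinct and satisfy~\eqref{eq:gamma}. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $c_i$. Since $\Phi$ is linearized,
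\begin{equation}
\label{eq:exponents}
\text{every exponent of $\mu$ that occurs in $e_1$, $e_2$ or $e_3$ has the form $2^l-1$.}
\end{equation}

\paragraph{Step 4.} We treat the case $k=2$.

Here, $c_1=\theta+\mu/\rho$ with $\theta\in K'$ and $\rho\in K'\setminus K$. By~\eqref{eq:exponents}, the coefficients of $\mu^2$ in $e_2$ and $e_3$ vanish. This says that $\rho$ and $\theta\rho$ have trace zero over $K$. The space of elements with trace zero has the basis $\rho,\rho^2$, so $\theta=\tau+\lambda\rho$ with $\tau,\lambda\in K$. Substituting $x+\tau y$ for $x$, we may assume that $\tau=0$.

If $\lambda=0$, then $\Phi=\mu x^3+\alpha\mu^2x^2y+\beta\mu^4y^3$, where $X^3+\alpha X^2+\beta$ is irreducible. So $G=x^{12}+\alpha^2x^4y^2+\beta y^3$. Replacing $X$ by $X+\alpha$ shows that $X^3+\alpha^2X+\beta$ is irreducible, and we are in case~(iii).

If $\lambda\ne0$, substitute $\kappa y$ for $y$, where $\kappa^{-1}=\lambda^2\rho^{1+q+q^2}$. Then $c_1=r+\kappa^2\lambda\mu/r$ with $r=\kappa\lambda\rho$. The element $r$ has trace zero and norm $b=\kappa^2\lambda$. By~\eqref{eq:factor}, we are in case~(iv).

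\paragraph{Step 5.} We treat the case $k\ge4$.

Put $T=2^{k-2}\ge4$. Then $D=(4T-1)/3$ and $T-1<D<2T-1$. By~\eqref{eq:exponents}, we have $\gamma_1+\gamma_2+\gamma_3=0$. Together with~\eqref{eq:gamma}, this shows that the $\gamma_i$ are the three cube roots of some $\beta\in K$. They are conjugate, so $\beta$ is a non-cube and $m$ is even. We can therefore write
\[
c_i=A+\gamma_iB+\gamma_i^{-1}C
\]
with $A,B,C\in K[\mu]$, where $B$ is monic of degree $D$, and $A$ and $C$ have smaller degree. Substituting $x+A(0)y$ for $x$, we may assume that $A(0)=0$. We have
\begin{equation}
\label{eq:e123}
e_1=A,\qquad e_2=A^2+BC,\qquad e_3=Ae_2+\beta B^3+\beta^{-1}C^3.
\end{equation}
Let $O(\mu^l)$ stand for a polynomial of degree at most $l$. By~\eqref{eq:exponents}, there are $\alpha,\delta\in K$ with
\begin{gather*}
A=\alpha\mu^{T-1}+A^*,\qquad A^*=O(\mu^{T/2-1}),\\
e_2=\delta\mu^{2T-1}+O(\mu^{T-1}),\qquad e_3=\beta\mu^{3D}+O(\mu^{2T-1}).
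\end{gather*}
Hence,
\begin{equation}
\label{eq:BC}
BC=\delta\mu^{2T-1}+\alpha^2\mu^{2T-2}+O(\mu^{T-1}),
\end{equation}
and $\deg C\le E:=2T-1-D=(2T-2)/3$. The last equation in~\eqref{eq:e123} now gives
\[
\beta B^3=\beta\mu^{3D}+\alpha\delta\mu^{3T-2}+O(\mu^{5T/2-2}),\qquad\text{where }5T/2-2<2D\le3T-2.
\]
Write $B=\mu^D+B^*$, so that $B^3=\mu^{3D}+\mu^{2D}B^*+\mu^D(B^*)^2+(B^*)^3$. It follows that $\deg B^*\le3T-2-2D=D-T-1$. The last two summands then have degree less than $2D$. Comparing the terms of degree at least $2D$, we find
\[
B=\mu^D+\varepsilon\mu^{D-T-1},\qquad\text{where }\varepsilon=\alpha\delta/\beta.
\]
As $\deg(B^*C)\le T-2$, the terms of degree at least $D$ in~\eqref{eq:BC} give $C=\delta\mu^E+\alpha^2\mu^{E-1}$. Consequently,
\[
e_2=\delta\mu^{2T-1}+(A^*)^2+B^*C=\delta\mu^{2T-1}+O(\mu^{T-2}).
\]

Now consider the coefficient of $\mu^{2T-2}$ in $e_3$, which is zero by~\eqref{eq:exponents}. The product $Ae_2$ does not contribute to it, as its terms have degree at least $2T-1$ or at most $2T-3$. Neither does $B^3$, whose exponents are among $4T-1$, $3T-2$, $2T-3$ and $T-4$. So this coefficient is $\beta^{-1}\delta^3$, and $\delta=\varepsilon=0$. Then $e_2=(A^*)^2$ has only positive even exponents, and~\eqref{eq:exponents} gives $A^*=0$. We are left with
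\[
e_1=\alpha\mu^{T-1},\qquad e_2=0,\qquad e_3=\beta\mu^{4T-1}+\beta^{-1}\alpha^6\mu^{2T-5}.
\]
If $\alpha=0$, we are in case~(ii) with $s=k$. If $\alpha\ne0$, then $2T-4$ is a power of $2$, so $T=4$. Substituting $y/\alpha$ for $y$ and writing $\beta$ for $\beta/\alpha^3$, we obtain case~(v).
\end{proof}

\section{Conclusion and open questions}

We have constructed a second family with $2^{m+o(m)}$ CCZ-inequivalent APN functions on $\F_{2^{2m}}$. For odd $m$, almost all of its members have the smallest automorphism group that a quadratic function can have. We have also shown that, for the exponent $3$ and degrees up to $2^{m/2-2}$, Carlet's construction yields exactly five families. Several questions remain:
\begin{itemize}
\item Does the number of CCZ-inequivalent APN functions on $\F_2^n$ grow faster than $2^{cn}$ for every constant $c$? Up to scaling, each family in Theorem~\ref{th:class} has at most one parameter in $\Fpm$. So an improvement of the exponent has to come from outside the range of this theorem.
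\item Are there analogues of $f_{a,b}$ for the Gold exponents $2^k+1$ with $k>1$? The factorization~\eqref{eq:factor} is specific to cubic forms.
\item Is there an infinite family of APN functions with trivial group $\Aut_{EL}$ in dimensions $n\not\equiv2\pmod4$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AMR10} Y.~Aubry, G.~McGuire and F.~Rodier. A few more functions that are not APN infinitely often. arXiv:0909.2304.
\bibitem{AP96} Y.~Aubry and M.~Perret. A Weil theorem for singular curves. In: \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}. De Gruyter, 1996, 1--7.
\bibitem{BLLPR} C.~Beierle, P.~Langevin, G.~Leander, A.~Polujan and S.~Rasoolzadeh. Millions of inequivalent quadratic APN functions in eight variables. arXiv:2508.04644.
\bibitem{BCP06} L.~Budaghyan, C.~Carlet and A.~Pott. New classes of almost bent and almost perfect nonlinear polynomials. \emph{IEEE Trans. Inform. Theory} 52 (2006), 1141--1152.
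\bibitem{Cal26} M.~Calderini. Removing the condition $3\nmid m$ from bivariate APN families. arXiv:2612.15617.
\bibitem{CP19} A.~Canteaut and L.~Perrin. On CCZ-equivalence, extended-affine equivalence, and function twisting. \emph{Finite Fields Appl.} 56 (2019), 209--246.
\bibitem{Car11} C.~Carlet. Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions. \emph{Des. Codes Cryptogr.} 59 (2011), 89--109.
\bibitem{DE14} U.~Dempwolff and Y.~Edel. Dimensional dual hyperovals and APN functions with translation group. \emph{J. Algebraic Combin.} 39 (2014), 457--496.
\bibitem{Gol22} F.~G\"olo\u{g}lu. Biprojective almost perfect nonlinear functions. \emph{IEEE Trans. Inform. Theory} 68 (2022), 4750--4760.
\bibitem{GK21} F.~G\"olo\u{g}lu and L.~K\"olsch. Equivalences of biprojective almost perfect nonlinear functions. arXiv:2111.04197.
\bibitem{Kan03} W.\,M.~Kantor. Commutative semifields and symplectic spreads. \emph{J. Algebra} 270 (2003), 96--114.
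\bibitem{KZ20} C.~Kaspers and Y.~Zhou. A lower bound on the number of inequivalent APN functions. arXiv preprint, February 2020.
\bibitem{KZ21} C.~Kaspers and Y.~Zhou. The number of almost perfect nonlinear functions grows exponentially. \emph{J. Cryptology} 34 (2021), article~4.
\bibitem{Knu65} D.\,E.~Knuth. A class of projective planes. \emph{Trans. Amer. Math. Soc.} 115 (1965), 541--549.
\bibitem{LZLQ22} K.~Li, Y.~Zhou, C.~Li and L.~Qu. Two new families of quadratic APN functions. \emph{IEEE Trans. Inform. Theory} 68 (2022), 4761--4769.
\bibitem{SQL26} C.~Shi, L.~Qu and K.~Li. The APN property of two families of functions over $\F_{2^n}$ from the switching construction. arXiv:2611.05014.
\bibitem{Tan19} H.~Taniguchi. On some quadratic APN functions. \emph{Des. Codes Cryptogr.} 87 (2019), 1973--1983.
\bibitem{Yos12} S.~Yoshiara. Equivalences of quadratic APN functions. \emph{J. Algebraic Combin.} 35 (2012), 461--475.
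\bibitem{ZP13} Y.~Zhou and A.~Pott. A new family of semifields with 2 parameters. \emph{Adv. Math.} 234 (2013), 43--60.
\end{thebibliography}

\end{document}
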